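\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Riem}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\MR}{\mathcal M_{x_0}^{\Ric>0}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{theorem-main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Ricci positive metrics beyond the stable range]{The observer moduli space of Ricci positive metrics beyond the stable range}
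\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Botvinnik, Walsh and Wraith studied the groups $\pi_{4k}$ of the observer moduli space of Ricci positive metrics on $S^n$, for $n$ odd and large compared with $k$. We remove the dependence of $n$ on $k$: for every odd $n\ge 11$, all of these groups contain elements of infinite order. We also find elements of infinite order for even-dimensional spheres. The main tools are a Ricci positive surgery along arbitrary families of submanifolds of codimension at least three, and a construction of $D^6$-bundles with non-zero higher torsion in every degree $4k$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main result}
Let $M$ be a closed connected manifold, and let $\Diff_{x_0}(M)$ be the group of diffeomorphisms fixing a point $x_0$ and its tangent space. Dividing the space $\Riem^{\Ric>0}(M)$ of Ricci positive metrics by this group gives the \emph{observer moduli space} $\MR(M)$.

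The main theorem of Botvinnik, Walsh and Wraith \cite{BWW} states that $\pi_{4k}\MR(S^n)\otimes\Q\ne0$ when $n$ is odd and large compared with $k$. Reiser and Wraith \cite{RW} give the explicit range $n\ge 8k+5$, and extend the statement to some intermediate Ricci curvatures. Both papers, like their scalar curvature predecessor \cite{BHSW}, use Hatcher bundles, whose fibre dimension grows with $k$. They therefore concern finitely many homotopy groups for each odd $n$, and none for even $n$. We prove the following, where $ds_n^2$ is the round metric.

\begin{theorem-main}
The group $\pi_j(\MR(S^n),[ds_n^2])$ contains an element of infinite order in each of the following cases:
\begin{enumerate}
\item[(i)] $n\ge 11$ is odd, and $j=4k$ for any $k\ge1$;
\item[(ii)] $1\le j\le n-3$, and $n+j+1$ is divisible by $4$ and different from $12$.
\end{enumerate}
\end{theorem-main}

The method for (i) is not confined to spheres.

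\begin{theorem}\label{thm:other}
Let $N$ be a closed connected oriented Ricci positive manifold of odd dimension $m\ge9$, and let $M=\partial\big((N\setminus \mathring D^m)\times D^3\big)$. Then $\MR(M)$ has a path component whose group $\pi_{4k}$ contains an element of infinite order, for every $k\ge1$.
\end{theorem}

Part (ii) also gives information about the space of metrics itself.

\begin{cor}\label{cor:space}
Let $n\ge12$ be even and $1\le j\le n-3$, with $n+j+1$ divisible by $4$. Then $\pi_j(\Riem^{\Ric>0}(S^n),ds_n^2)$ contains an element of infinite order.
\end{cor}

Higher rational homotopy of $\Riem^{\Ric>0}(M)$ has been found for manifolds with more homology, for instance in \cite{BEW,FR}. For positive scalar curvature, Corollary \ref{cor:space} is known without an upper bound on $j$ \cite{BERW}.

One would like (i) to hold for all odd $n\ge5$. We show that the required exotic bundles exist for $n=5,7,9$ as well, but we cannot give them Ricci positive metrics, and these three dimensions remain open. We do not treat intermediate Ricci curvatures or the quotient by the full diffeomorphism group.

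\subsection{The observer moduli space and fibrewise metrics}
We recall the setting of \cite{BHSW,BWW}. The quotient $\M_{x_0}(M)$ of the space of all metrics by $\Diff_{x_0}(M)$ is a model for $B\Diff_{x_0}(M)$, and there is a homotopy fibre sequence
\begin{equation}\label{eq:fib}
\Riem^{\Ric>0}(M)\longrightarrow\MR(M)\longrightarrow\M_{x_0}(M).
\end{equation}
A map $B\to\MR(M)$ amounts to a smooth $M$-bundle over $B$ with a fibrewise Ricci positive metric and a \emph{framed section}, that is, a section along which the vertical tangent bundle is trivialised.

\subsection{Methods and earlier work}
Section \ref{sec:surgery} shows that $\partial(W\times D^3)$ is Ricci positive, in families, whenever $W$ is the complement of a neighbourhood of a submanifold $K$ of codimension at least three in a closed Ricci positive manifold. For finite $K$ this type of surgery is due to Sha and Yang \cite{SY}. We need no symmetry or curvature condition along $K$, and $K$ may have boundary. The bending is that of Gromov and Lawson \cite{GL}. Treating a small sphere factor as a weight goes back to Lott \cite{Lo}; related uses are in \cite{HNW,RT}.

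Section \ref{sec:discs} constructs the exotic bundles. The classes of Farrell and Hsiang \cite{FH} were known in a range of degrees linear in the dimension; see \cite{KRW}. We follow Kupers \cite{Ku}, Krannich \cite{Kr} and Krannich--Randal-Williams \cite{KRW} in comparing diffeomorphisms with self-embeddings. In place of a computation of the embedding spaces, we use a retraction argument which works in every degree.

Section \ref{sec:proof} proves the Main Theorem. Part (ii) is a family version of Milnor's plumbing pairing, whose topological form appears in \cite{ABK} and whose Ricci positive form for $j=0$ is due to Wraith \cite{Wr}. The characteristic number argument is of the kind used in \cite{HSS,FR}.

\begin{rem}
The fibre metrics described in \cite{BWW} are all isometric to one another; compare \cite[Lemma 4.2]{BW}. Such a family has the isometry group of the fibre as its structure group, and we have not been able to reconcile this with the non-linearity of Hatcher bundles. Our proofs do not use that construction, and the isometry type of our fibres varies.
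\end{rem}

\section{Surgery along thin sets}\label{sec:surgery}

\subsection{The surgery theorem}
Let $(N^m,g)$ be closed, with $m\ge3$ and $\Ric_g\ge\kappa g$ for some $\kappa>0$. Let $K_y\subset N$ be non-empty compact sets, depending continuously in the Hausdorff topology on a point $y$ of a compact space. Call the family \emph{thin} if there are $\delta,C>0$ with the following property. For each $y$, the distance $r$ from $K_y$ is locally $C^{1,1}$ on $\{0<r<\delta\}$, and there its Hessian $A$ satisfies, almost everywhere,
\begin{equation}\label{eq:thin}
-C\le A\le r^{-1}+C,\qquad \tr A\ge 2r^{-1}-C.
\end{equation}

A smooth compact family of compact submanifolds of codimension at least three, possibly with boundary, is thin. Indeed, $r$ is $C^1$ and is piecewise the distance from $K_y$ or from $\partial K_y$. For a submanifold of codimension $c$, the Hessian of the distance has $c-1$ eigenvalues $r^{-1}+O(r)$, and the others are bounded. A small round ball in a great sphere of codimension at least three in $S^m$, shrinking to its centre, is also a thin family. Here convexity keeps the lower bound on $A$ uniform.

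\begin{theorem}\label{thm:surgery}
Let $K_y$ be a thin family, and let $W_y$ be the complement of a sufficiently small metric neighbourhood of $K_y$, with its boundary smoothed. Then the bundle with fibres $\partial(W_y\times D^3)$ has a fibrewise Ricci positive metric. If $N$ is round, this can be chosen so that at any $y$ for which $K_y$ is a point, it is joined to a round metric on $S^{m+2}$ through Ricci positive metrics.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Reduction to a weighted inequality}
For a metric $h$ and a positive function $F$, put
\[
\Ric(h,F)=\Ric_h-2\,\nabla^2F/F .
\]
The warped product $h+F^2ds_2^2$ has horizontal Ricci tensor $\Ric(h,F)$, no mixed terms, and vertical Ricci curvature $-\Delta F/F+(1-|\nabla F|^2)/F^2$.

\begin{lemma}\label{lem:close}
Let $(W,h)$ be compact, and let $F\ge0$ vanish exactly on $\partial W$. Suppose that $h$ doubles to a smooth metric, that $F$ extends to a smooth odd function on the double, and that $|\nabla F|=1$ on $\partial W$. Then $\Ric(h,F)$ is smooth up to $\partial W$. If it is positive definite on $W$, there is a concave increasing function $\Phi$ such that $h+\Phi(F)^2ds_2^2$ defines a smooth Ricci positive metric on $\partial(W\times D^3)$. One $\Phi$ serves for a compact family.
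\end{lemma}

\begin{proof}
The hypotheses give $\nabla^2F=0$ along $\partial W$, so $\nabla^2F/F$ is smooth. They also give $|\nabla F|^2\le1+CF^2$. Take
\[
\Phi(x)=x(1+x^2/\sigma^2)^{-\gamma/2},\qquad 0<\gamma<1,\quad\sigma>0 .
\]
This is odd with $\Phi'(0)=1$, so the metric closes up smoothly. On $x\ge0$ it is concave, and $\theta=x\Phi'/\Phi$ lies in $[1-\gamma,1]$. Hence
\[
\Ric(h,\Phi(F))\ge \Ric_h-2\theta\,\nabla^2F/F,
\]
which is uniformly positive for a small $\gamma$ independent of $\sigma$. The vertical Ricci curvature is at least
\[
\frac{1-\Phi'(F)^2}{\Phi(F)^2}-C\ \ge\ \frac{(1+F^2/\sigma^2)^\gamma-1}{F^2}-C,
\]
with $C$ independent of $\sigma$. The right side decreases in $F$, and at $\max F$ it tends to infinity as $\sigma\to0$.
\end{proof}

\subsection{The profile}
Dots denote derivatives in a variable $s\ge0$.

\begin{lemma}\label{lem:profile}
There are constants $\alpha\in(0,1)$ and $\mu,c>0$, and smooth functions $r(s)$, $f(s)$, such that $r$ is even and $f$ is odd at $0$, $r(0)=1$, the functions $\ddot r$, $\dot f$ and $z=1-\dot r^2$ are positive, and
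\begin{enumerate}
\item[(a)] $r\ddot r+2r\dot r\dot f/f\le z$;
\item[(b)] $-2r^2\ddot f/f-(m-1)r\ddot r\ge cz$;
\item[(c)] $z=\mu r^{-\alpha}$ and $f=e^{-z/(4\alpha)}$ for large $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s_1=1/(2m)$. On $[0,s_1]$ let $r=1+s^2/8$, and let $f$ be a positive multiple of $\sin(ms)$. The left side of (a) is at most $3r/4<z$. The left side of (b) is $2m^2r^2-(m-1)r/4>0$.

For $s\ge s_1$ continue $r$ in a $C^1$ fashion by the equation $z=\mu r^{-\alpha}$, where $\alpha=\dot r(s_1)^2/(2m)$, and define $f$ by (c). Choose the multiple above to make $f$ continuous. Now $r\ddot r=\alpha z/2$ and $r\dot f/f=\dot rz/4$. The left side of (a) is $z(\alpha+\dot r^2)/2<z$. The left side of (b) is
\[
z\Big(\frac{(1+\alpha)\dot r^2}2-\frac{\dot r^2z}8-\frac{\alpha z}4-\frac{(m-1)\alpha}2\Big)
\ge z\Big(\frac{3\dot r^2}8-\frac{m\alpha}2\Big)\ge\frac{\dot r(s_1)^2}{8}\,z .
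\]

At $s_1$ both $\ddot r$ and $\dot f$ jump downwards. Mollify $r$ and $f$ near this point. Inequality (a) persists because it holds strictly for the larger values. Inequality (b) persists, with a smaller $c$, because it is linear in the second derivatives and the corner of $f$ contributes positively.
\end{proof}

\subsection{The curvature estimate}
We choose small constants $\eta$, $\delta_1$ and $\eps$, in this order. Replace $r(s)$ by $\eps r(s/\eps)$ and $f(s)$ by $f(s/\eps)$, which preserves (a) and (b). Put
\[
w=\eta\mu(\eps/r)^\alpha .
\]
By (c), the ratio $w/(\eta z)$ is bounded above and below by positive constants. Also $r\ddot r$ and $r\dot r\dot f/f$ are $O(z)$, while $r^2\ddot w$, $r^2\dot w^2$ and $r^2\dot w\dot f/f$ are $O(\eta z)$. The constants here and below are independent of $y,\eta,\delta_1,\eps$.

Regard $z,f,w$ as functions of $r\ge\eps$, and cut them off as follows. Let $\chi$ be smooth, convex and non-increasing, equal to $r^{-\alpha/2}$ for $r\le\delta_1$ and to zero for $r\ge\delta_2$, where $\delta_2=(2+2/\alpha)\delta_1<\delta$. For $r\ge\delta_1$ redefine
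\begin{equation}\label{eq:cut}
z=\mu\eps^\alpha\chi^2,\qquad f=e^{-z/(4\alpha)},\qquad w=\eta z,
\end{equation}
keeping the relation $\dot r^2=1-z$. Let $t=\int_0^s\sqrt z\,ds$, so that $(r,t)$ is a unit speed curve.

Now let $r$ be the distance from $K_y$, and suppose for the moment that it is smooth on $\{0<r<\delta\}$. Embed $W=\{r\ge\eps\}$ in $N\times\R$ as the graph of $t$. Together with its reflection in $t=0$, this is a smooth closed hypersurface. Let $\hat g$ be the induced metric, and put
\[
h=e^{2w}\hat g,\qquad F=e^{-(m-2)w/2}f .
\]
Near $\partial W$ the function $w$ is even in $t$ and $F$ is odd in $t$, and $\partial_t$ is the $\hat g$-unit normal of $\partial W$. After multiplying $F$ by a constant, the boundary hypotheses of Lemma \ref{lem:close} hold. We claim that $\Ric(h,F)>0$.

The weight in $F$ is chosen so that the Hessian of $w$ cancels in the conformal change formula. What remains is
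\begin{equation}\label{eq:conf}
\Ric(h,F)=\Ric(\hat g,f)-\Big(\hat\Delta w+\frac{2\dot w\dot f}f\Big)\hat g
+\Big(\frac{2m\,\dot w\dot f}f-\frac{m(m-2)}2\dot w^2\Big)ds^2 .
\end{equation}
Let $a_1,\dots,a_{m-1}$ be the eigenvalues of $A$ on $(\nabla r)^\perp$. The graph has principal curvatures $\sqrt z\,a_i$ and $-\ddot r/\sqrt z$, and a function $u(s)$ has Hessian $\ddot u\,ds^2+\dot u\dot rA$. By the Gauss equation, $\Ric(\hat g,f)$ is the sum of an ambient term, which is at least $(\kappa-Cz)\hat g$, and a diagonal term with entries
\begin{equation}\label{eq:diag}
a_i\Big(z(\tr A-a_i)-\ddot r-\frac{2\dot r\dot f}f\Big)
\qquad\text{and}\qquad
-\ddot r\,\tr A-\frac{2\ddot f}f .
\end{equation}
The last entry belongs to the direction $\partial_s$.

Consider first $r\le\delta_1$. By \eqref{eq:thin} we can write $a_i=\lambda_i/r+O(1)$, with $0\le\lambda_i\le1$ and $2\le\Lambda:=\sum\lambda_i\le m-1$. Since $\Lambda-\lambda_i\ge1$, condition (a) bounds the first entries of \eqref{eq:diag} below by $-Cz/r$. Condition (b) bounds the last entry below by $cz/r^2-Cz/r$. Fix $\eta$ so small that $cz/r^2$ absorbs the final term of \eqref{eq:conf}. For the middle term we compute
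\[
-r^2\Big(\hat\Delta w+\frac{2\dot w\dot f}f\Big)
=\alpha w\Big(r\ddot r+(\Lambda-1-\alpha)\dot r^2+\frac{2r\dot r\dot f}f+O(r)\Big).
\]
Here $\Lambda-1-\alpha\ge1-\alpha$, and $r\ddot r+(1-\alpha)\dot r^2$ has a positive lower bound. Thus for some $c'>0$,
\[
\Ric(h,F)\ge\Big(\kappa+\frac z{r^2}\big(c'\eta-Cr-Cr^2\big)\Big)\hat g ,
\]
and the right side is at least $\kappa\hat g$ once $\delta_1$ is small.

On $r\ge\delta_1$, the function $z$ in \eqref{eq:cut} tends to zero with all its $r$-derivatives as $\eps\to0$. The same formulas show that $\Ric(h,F)\to\Ric_g$ there. Fixing a small $\eps$ proves the claim.

It remains to remove the smoothness assumption. By the Gauss equation, $\Ric(h,F)$ depends only on the $2$-jet of $r$. The dependence is continuous, even when $|\nabla r|\neq1$ and up to $\partial W$. To see this at $\partial W$, write the hypersurface as $r=R(t)$ with $R$ even. The Hessian of $t$ is then $R'(t)$ times a continuous function of the $2$-jet, and $R'/f$ is smooth.

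Our estimate holds for every $2$-jet satisfying $|\nabla r|=1$, $A\nabla r=0$ and \eqref{eq:thin}. These conditions are convex in $A$. Since $\nabla r$ is uniformly Lipschitz on $\{\eps/2\le r\le\delta_2\}$, a sufficiently fine mollification of $r$ has its $2$-jets as close as we wish to such jets. Using the mollified function preserves $\Ric(h,F)>0$ and gives a family which is continuous in the smooth topology. Lemma \ref{lem:close} now proves the first assertion of Theorem \ref{thm:surgery}.

\subsection{The component of the round metric}

\begin{lemma}\label{lem:round}
Let $ds^2+u^2ds_a^2+v^2ds_b^2$, $0\le s\le S$, be a smooth Ricci positive metric on $S^{a+b+1}$, with $a,b\ge2$ and $u(0)=v(S)=0$. Suppose that $|u'|\le1$, that $u$ is concave near $0$, and that $v$ is concave. Then this metric is joined to a round one through Ricci positive metrics.
\end{lemma}

\begin{proof}
The Ricci curvatures are
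\[
-a\frac{u''}u-b\frac{v''}v,\qquad
-\frac{u''}u+(a-1)\frac{1-u'^2}{u^2}-b\frac{u'v'}{uv},\qquad
-\frac{v''}v+(b-1)\frac{1-v'^2}{v^2}-a\frac{u'v'}{uv}.
\]
Let $(u_0,v_0)=\frac{2S}\pi(\sin\frac{\pi s}{2S},\cos\frac{\pi s}{2S})$ be the round pair. Moving $v$ slightly towards $v_0$, we may assume that $-v''/v>0$.

Let $\Psi$ be concave and non-decreasing, with $\Psi(x)=x$ near $0$. Put $\theta=u\Psi'(u)/\Psi(u)\in[0,1]$, and replace $u$ by $\Psi(u)$. Each new Ricci curvature is at least $\theta$ times the old one plus $1-\theta$ times, respectively,
\[
-b\frac{v''}v,\qquad (a-1)\frac{1-\Psi'(u)^2u'^2}{\Psi(u)^2},\qquad -\frac{v''}v+(b-1)\frac{1-v'^2}{v^2}.
\]
These are non-negative, and positive where $\theta=0$. So we may deform $\Psi$ linearly from the identity to a function which is constant outside a small interval. Then $\Psi(u)$ is concave and non-decreasing. Finally, interpolate linearly to $(u_0,v_0)$. Along this last path every term in the three formulas is non-negative, and the second derivative terms are positive after the start.
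\end{proof}

Suppose that $N$ is the unit sphere and $K_y$ is a point. The distance $r$ is smooth near $K_y$, and we may interpolate linearly between it and its mollification. Our metric is then a doubly warped product with $u=e^w\sin r$ and $v=\Phi(F)$. With respect to arc length for $h$, we have $|u'|=\dot r\,|\cos r+\sin r\,dw/dr|\le1$.

We check that $F$, and hence $v$, is concave. For $r\le\delta_1$, its second derivative has the sign of $\ddot f/f+O(\eta z/r^2)$, which is negative by (b) if $\eta$ was chosen small. For $r\ge\delta_1$, it has the sign of $-z_{rr}+O(z_r^2)$. This is non-positive for small $\eps$, since convexity of $\chi$ gives $z_r^2\le2zz_{rr}$. Lemma \ref{lem:round} completes the proof of Theorem \ref{thm:surgery}. \qed

\section{Exotic disc bundles in every degree}\label{sec:discs}

\subsection{Higher torsion}\label{subsec:torsion}
Fix $k\ge1$. For a smooth bundle $E\to B$ with compact fibres, the local systems $\sum(-1)^iH_i(E_y;\R)$ define a map from $B$ to the algebraic $K$-theory space $K(\R)$. By Dwyer, Weiss and Williams \cite{DWW}, this factors through $\Omega^\infty S^\infty$ up to a preferred natural homotopy. The pull-back of the Borel class $\beta_k\in H^{4k+1}(K(\R);\R)$ therefore has a preferred trivialisation. If $B$ is simply connected, the local systems are trivial, which gives a second trivialisation. The difference is the \emph{smooth torsion} $\tau(E)\in H^{4k}(B;\R)$; see \cite[\S4]{BDKW}.

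The class $\tau$ is natural, so it defines a homomorphism $\pi_{4k}B\Diff(M)\to\R$. By \cite{BDKW} it is proportional to the Igusa--Klein torsion and satisfies Igusa's axioms. We use the following consequences for oriented fibres \cite{Ig}.
\begin{enumerate}
\item[(T1)] $\tau(E_1\cup E_2)=\tau(E_1)+\tau(E_2)-\tau(E_1\cap E_2)$, when $E_1$ and $E_2$ are glued along a codimension zero subbundle of their vertical boundaries.
\item[(T2)] $\tau(E\times D^i)=\tau(E)$ and $\tau(E\times S^2)=2\tau(E)$.
\item[(T3)] $\tau(E)=0$ if the fibres are closed and even-dimensional and the vertical tangent bundle is stably trivial.
\end{enumerate}

\begin{theorem}\label{thm:disc}
For every $k\ge1$ there is a smooth $D^6$-bundle $L\to S^{4k}$ with a framed section and with $\tau(L)\ne0$.
\end{theorem}

\subsection{An obstruction class}
Put $G_g=\SL_g(\Z)$, with $g$ large compared with $k$. Call a $\Q[G_g]$-module \emph{tame} if it is the direct sum of a finite-dimensional module and a trivial one. A module with a trivial submodule $P_0$ of finite codimension is tame. Indeed, a linear complement to $P_0$ and its translates under a finite generating set span a finite-dimensional submodule, which has a complement inside $P_0$.

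In degrees at most $4k+2$, we have
\begin{equation}\label{eq:borel}
H^*(G_g;\Q)=\Lambda(\bar\beta_1,\bar\beta_2,\dots),\qquad
H^*(G_g;P)=H^*(G_g;\Q)\otimes P^{G_g}\quad\text{for tame }P.
\end{equation}
Here $\bar\beta_i$ has degree $4i+1$ and is a non-zero real multiple of the Borel class. The first statement is Borel's theorem \cite{Bo}. For the second, a finite-dimensional $P$ is algebraic on a normal congruence subgroup $\Gamma$ \cite{BMS}. By Li and Sun \cite{LS}, $H^*(\Gamma;P)=H^*(G_g;\Q)\otimes P^\Gamma$ in a range which tends to infinity with $g$ and \emph{does not depend on $P$ or $\Gamma$}. Taking invariants under $G_g/\Gamma$ gives \eqref{eq:borel}.

\begin{lemma}\label{lem:obs}
To each connected space $Y$ with $\pi_1Y=G_g$ and tame higher rational homotopy groups, one can assign an element $o(Y)\in\pi_{4k}(Y)\otimes\Q$ with the following properties.
\begin{enumerate}
\item[(a)] A based map $Y\to Y'$ of such spaces sends $o(Y)$ to $o(Y')$, provided that it induces on $\pi_1$ the identity or one of the two block inclusions $G_g\to G_{2g}$.
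\item[(b)] Suppose the pull-back of $\beta_k$ to $Y$ is trivialised, and let $\tau$ be the resulting class of degree $4k$ on the universal cover. Then $\langle\tau,o(Y)\rangle\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_g$ be the homotopy fibre of
\[
(\bar\beta_1,\dots,\bar\beta_{k-1})\colon BG_g\longrightarrow\prod_{i<k}K(\Q,4i+1).
\]
By \eqref{eq:borel} and the Serre spectral sequence, every tame $P$ satisfies
\begin{equation}\label{eq:Z}
H^i(Z_g;P)=0\quad(0<i\le4k),\qquad H^{4k+1}(Z_g;P)=P^{G_g}\cdot\bar\beta_k .
\end{equation}
The fibre of $Y\to BG_g$ is simply connected. Rationalise it fibrewise, and pull the fibration back to $Z_g$. By \eqref{eq:Z}, its $(4k-1)$-st fibrewise Postnikov stage has a section, which is unique up to homotopy. Define $o(Y)$ by writing the obstruction to lifting this section to the next stage as $o(Y)\cdot\bar\beta_k$.

Both block inclusions preserve the classes $\bar\beta_i$, so they are covered by maps $Z_g\to Z_{2g}$. Tame modules restrict to tame modules. Thus (a) follows from the uniqueness of the section and the naturality of obstructions.

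In (b), the trivialisation is a map over $BG_g$ from $Y$ to the principal $K(\R,4k)$-fibration classified by $\beta_k$. On fibres this map is $\tau$. Naturality gives $\langle\tau,o(Y)\rangle\,\bar\beta_k=\pm\beta_k$, which is non-zero on $Z_g$.
\end{proof}

\subsection{Self-embeddings of handlebodies}
Let $V_g$ be the boundary connected sum of $g$ copies of $S^2\times D^3$. Fix a $4$-disc $D\subset\partial V_g$ and a standard embedding $\iota\colon V_g\to D^5$ taking $D$ into the boundary. All embeddings and isotopies of $V_g$ are to be standard near $D$.

Let $\cE_g$ be the topological monoid of embeddings $e\colon V_g\to V_g$ such that $e$ acts on $H_2(V_g)=\Z^g$ by an element of $G_g$, and $\iota\circ e$ is isotopic to $\iota$. Put $U_g=V_g\times[0,1]$, with corners rounded, and identify $V_g$ with $V_g\times\{0\}$. Let $\cD_g$ be the monoid of diffeomorphisms of $U_g$ which are the identity near $D\times[0,1]$, map $V_g$ \emph{into} itself, and restrict there to an element of $\cE_g$. By isotopy extension we have a fibre sequence
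\begin{equation}\label{eq:seq}
C(V_g)\longrightarrow\cD_g\longrightarrow\cE_g .
\end{equation}
The fibre consists of diffeomorphisms fixing $V_g$, and we identify it up to homotopy with the concordance group of $V_g$.

\begin{lemma}\label{lem:pi0}
We have $\pi_0\cD_g=\pi_0\cE_g=G_g$.
\end{lemma}

\begin{proof}
View $V_g$ as a neighbourhood of $D$ with $g$ two-handles attached. Up to isotopy, an embedding of $V_g$ into $V_g$ or $D^5$ is given by $g$ disjoint framed core discs with prescribed boundaries. The framings exist because the target is spin, and they are unique because $\pi_2SO(3)=0$. Closing up the cores by fixed discs gives $2$-spheres, which have pairwise linking numbers in $D^5$.

The homology classes and linking numbers can be prescribed arbitrarily, using general position and tubing with meridians. They also determine the isotopy class. Indeed, two systems with the same homology classes are homotopic. The track of a generic homotopy consists of immersed $3$-discs in a simply connected $6$-manifold, whose mutual intersection numbers are the differences of the linking numbers. When these vanish, the Whitney trick gives a concordance, after introducing local self-intersections if necessary. Concordance implies isotopy in codimension three \cite{Hu}.

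Thus $\iota\circ e$ is isotopic to $\iota$ exactly when the linking numbers vanish, and $\pi_0\cE_g=G_g$.

For $e\in\cE_g$, the inclusion $e(V_g)\subset U_g$ is a homotopy equivalence, and the rest of $\partial U_g$ is simply connected by general position. The $h$-cobordism theorem in dimension six extends $e$ to an element of $\cD_g$. Finally, $\pi_0C(V_g)=0$ by Cerf's theorem \cite{Ce}.
\end{proof}

\begin{lemma}\label{lem:tame}
For $i\ge1$, the modules $\pi_i(\cE_g)\otimes\Q$ and $\pi_i(\cD_g)\otimes\Q$ are tame.
\end{lemma}

\begin{proof}
We use the following consequence of the convergence of embedding calculus \cite{GK}; see \cite{Ku,BKK}. Consider embeddings, fixed on the attaching regions, of finitely many disjoint handles whose cores have codimension at least three, into a compact simply connected manifold. This space has finitely generated $\pi_i$ for $i\ge2$, and its fundamental group is polycyclic-by-finite.

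This applies directly to $\cE_g$, whose fundamental group is abelian. Next, $V_g$ is obtained from $D^5$ by removing a neighbourhood $H$ of $g$ standard proper $2$-discs. Restriction to $H\times[0,1]$ gives a fibre sequence
\[
C(V_g)\longrightarrow C(D^5)\longrightarrow CE(H,D^5),
\]
whose base is the space of concordance embeddings. This base fibres over the space of embeddings of $H$ in $D^5$, with fibre the space of embeddings of $H\times[0,1]$ in $D^6$. Both involve codimension three. Hence $\pi_iC(V_g)\to\pi_iC(D^5)$ has finitely generated kernel.

Let $D'\subset V_g$ be a small $5$-disc. The composite $C(D')\to C(V_g)\to C(D^5)$ is an equivalence. By \eqref{eq:seq}, the image of $\pi_iC(D')\otimes\Q$ therefore has finite codimension in $\pi_i(\cD_g)\otimes\Q$. This image is a trivial module, because $D'\times[0,1]$ can be moved into the region where any given element of $\cD_g$ is the identity.
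\end{proof}

So Lemma \ref{lem:obs} applies to $B\cE_g$ and $B\cD_g$. The next lemma is the reason that no bound on $k$ is needed.

\begin{lemma}\label{lem:vanish}
We have $o(B\cE_g)=0$.
\end{lemma}

\begin{proof}
Form $V_{2g}$ by attaching two copies of $V_g$, along their discs $D$, to a $5$-disc whose boundary also contains the new disc $D$. Extension by the identity gives two homomorphisms $s_1,s_2\colon\cE_g\to\cE_{2g}$, which cover the block inclusions. By Lemma \ref{lem:obs}(a),
\begin{equation}\label{eq:same}
s_{1*}\,o(B\cE_g)=o(B\cE_{2g})=s_{2*}\,o(B\cE_g).
\end{equation}
Let $V^+\cong V_g$ be the union of the first copy and the $5$-disc. Since the second copy embeds in a disc, there is an embedding $\rho\colon V_{2g}\to V^+$ whose restriction to $V^+$ is isotopic to the identity.

The formula $\Pi(e)=\rho\circ e|_{V^+}$ defines a map from $\cE_{2g}$ to the space of self-embeddings of $V^+$. The composite $\Pi\circ s_1$ is an equivalence on identity components, whereas $\Pi\circ s_2$ is constant. Regard \eqref{eq:same} as an equation in $\pi_{4k-1}(\cE_{2g})\otimes\Q$, and apply $\Pi_*$.
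\end{proof}

\subsection{Proof of Theorem \ref{thm:disc}}
The space $B\cD_g$ carries a smooth $U_g$-bundle. Its reduced fibrewise homology is the standard representation of $G_g$, in degree two. By \S\ref{subsec:torsion}, the pull-back of $\beta_k$ to $B\cD_g$ is trivialised, and the resulting class on the universal cover is the smooth torsion. Lemma \ref{lem:obs}(b) shows that $o(B\cD_g)$ has non-zero torsion.

By Lemmas \ref{lem:obs}(a) and \ref{lem:vanish}, this element maps to zero in $\pi_{4k}(B\cE_g)\otimes\Q$. By \eqref{eq:seq}, a non-zero multiple of it comes from $\pi_{4k}BC(V_g)$. We obtain a $U_g$-bundle $U\to S^{4k}$ with $\tau(U)\neq0$, whose vertical boundary contains $S^{4k}\times V_g$.

Glue $U$ to the trivial bundle $S^{4k}\times D^5\times[0,1]$, along a copy of $V_g$ in $D^5\times\{1\}$. The result is a $D^6$-bundle $L$. The trivial piece supplies a framed section, and $\tau(L)=\tau(U)$ by (T1). \qed

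\begin{rem}
Let $n\ge5$ be odd. Applying (T1)--(T3) to the double of $L\times D^{n-5}$ shows that the $S^n$-bundle $\partial(L\times D^{n-5})$ has torsion $2\tau(L)$. Hence $\pi_{4k}\M_{x_0}(S^n)\otimes\Q\ne0$ for all odd $n\ge5$ and all $k\ge1$.
\end{rem}

\section{The fibrewise Ricci positive metrics}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:other} and of part (i)}
Let $N$ be as in Theorem \ref{thm:other}, and let $L\to S^{4k}$ be given by Theorem \ref{thm:disc}. The space of embeddings $D^6\to\R^6$ with prescribed value and derivative at one point is contractible. The framed section therefore gives a smooth fibrewise embedding of $L$ in $\R^6$, which we may prescribe on the base fibre. Include $\R^6\subset\R^m$ in a chart of $N$.

As $m\ge9$, the fibres $L_y\subset N$ form a thin family. Let $W$ be the bundle of complements. By Theorem \ref{thm:surgery}, the bundle
\[
E=(W\times S^2)\cup(\partial W\times D^3)\longrightarrow S^{4k}
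\]
has a fibrewise Ricci positive metric. Its fibre is $M$, and a point outside the chart gives a framed section. Thus it defines an element of $\pi_{4k}\MR(M)$.

The fibres of $\partial W$ are even-dimensional hypersurfaces of $\R^m$, so $\tau(\partial W)=0$ by (T3). The trivial bundle $S^{4k}\times N$ is the union of $W$ and $L\times D^{m-6}$. Hence (T1) and (T2) give
\[
\tau(W)=-\tau(L),\qquad \tau(E)=2\tau(W)-\tau(\partial W)=-2\tau(L)\ne0 .
\]
Our element therefore has infinite order, even in $\pi_{4k}\M_{x_0}(M)$.

Choose the same base fibre for every $k$. Applying Theorem \ref{thm:surgery} to a wedge of two of these families shows that the elements can all be placed in one path component, since the small constants in its proof can be decreased continuously. This proves Theorem \ref{thm:other}.

For part (i), take $N=S^{n-2}$, so that $M=S^n$. Let the base fibre of $L$ be a small round ball in a great $6$-sphere, and enlarge the parameter space by an interval along which this ball shrinks to a point. The last assertion of Theorem \ref{thm:surgery} places our element in the component of $[ds_n^2]$. \qed

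\subsection{A Ricci positive neck}
Let $a,b\ge2$ with $a+b=n-1$, and put $T=S^a\times S^b$ and $g_0=\frac12(ds_a^2+ds_b^2)$. Let $\mathcal T$ be the homotopy quotient of $\Riem^{\Ric>0}(T)$ by $\Diff(T)$, based at $g_0$. It classifies $T$-bundles with fibrewise Ricci positive metrics.

Give $C_1=D^{a+1}\times S^b$ the metric
\[
ds^2+\sin^2s\,ds_a^2+\Big(\frac{1+\nu}{\sqrt2}-\nu\cos s\Big)^2ds_b^2,\qquad 0\le s\le\pi/4 .
\]
For small $\nu>0$ this is Ricci positive, with strictly convex boundary $(T,g_0)$. Define $C_2=S^a\times D^{b+1}$ symmetrically. Then $S^n=C_1\cup C_2$, and we put the observer in $C_1$.

Perelman's gluing theorem says that Ricci positive manifolds with isometric boundaries can be glued within $\Ric>0$ if the sum of the second fundamental forms is positive definite; see \cite{Pe} and \cite[\S2]{BWW}. We need it only for doubly warped products, where it amounts to smoothing concave corners of the warping functions. Slowly varying necks like the following one appear in \cite{Pe,CN}.

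\begin{lemma}\label{lem:neck}
For $j\ge1$, inserting a neck between $C_1$ and $C_2$ defines a homomorphism
\[
\Sigma\colon\pi_{j+1}(\mathcal T)\longrightarrow\pi_j(\MR(S^n),[ds_n^2]).
\]
\end{lemma}

\begin{proof}
Represent a class by a family over $S^j\times[0,1]$ which is constant at the two ends and over the base point. Trivialising along $[0,1]$ gives, for $y\in S^j$, a path $h_{y,\sigma}$ of Ricci positive metrics on $T$ from $g_0$ to a pull-back of $g_0$. We take these paths to be constant near their ends. On $[1,R]\times T$ consider
\[
dr^2+\eps^2r\,h_{y,\sigma(r)},\qquad \sigma(r)=\log r/\log R .
\]
The slices have shape operator $\frac1{2r}I+O(\frac1{r\log R})$. For a unit vector $X$ tangent to $T$, the Riccati, Gauss and Codazzi equations give
\begin{gather*}
\Ric(\partial_r,\partial_r)=\frac{n-1}{4r^2}+O\Big(\frac1{r^2\log R}\Big),\qquad
\Ric(X,X)\ge\frac c{\eps^2r}-\frac C{r^2},\\
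\Ric(\partial_r,X)=O\Big(\frac1{\eps r^{3/2}\log R}\Big).
\end{gather*}
So $\Ric>0$ for all large $R$ and small $\eps$, uniformly on compact families.

At $r=1$ the outward principal curvatures are $-1/2$, while those of $C_1$ scaled by $\eps$ are at least $\nu/\eps$. At $r=R$ the neck is convex. For small $\eps$ we can therefore glue on rescaled copies of $C_1$ and $C_2$. The construction applies equally to homotopies and is compatible with the pinch map of $S^j$, so it defines a homomorphism.

Over the base point the metric is doubly warped and is Ricci positive for every $R\ge1$. Letting $R\to1$ and then $\nu\to0$ makes both warping functions concave, and Lemma \ref{lem:round} joins it to a round metric.
\end{proof}

\subsection{Proof of part (ii)}
Write $n+j+1=4(p+q)$ with $q\le p\le q+1$. The hypotheses exclude $p+q=1$ and $p+q=3$, and they give $2(p+q)\le n-1\le4(p+q)-2$. We can therefore choose $a+b=n-1$ with
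\[
2q\le a\le4p-1,\qquad 2p\le b\le4q-1 .
\]
Put $i_1=4p-a$ and $i_2=4q-b$, so that $i_1+i_2=j+2$.

There is a vector bundle of rank $2p+1$ over $S^{4p}$ with non-zero rational Pontryagin class. Stabilise it to rank $b+1$, and pull it back along the collapse map $S^{i_1}\times S^a\to S^{4p}$. Its sphere bundle $E_1$ is a $T$-bundle over $S^{i_1}$. Connection metrics with small fibres make $E_1$ fibrewise Ricci positive \cite[9.70]{Be}. Over the base point we use the trivial connection and rescale the two factors to reach $g_0$. This gives $\xi_1\in\pi_{i_1}(\mathcal T)$. Symmetrically, we get $E_2\to S^{i_2}$ and $\xi_2\in\pi_{i_2}(\mathcal T)$.

We show that $\Sigma$ is non-zero on the Whitehead product $[\xi_1,\xi_2]$. One of $i_1,i_2$ is at least $2$, and the product is additive in that variable. All its non-zero multiples thus have the same form, so this will prove (ii).

Suppose that $\Sigma[\xi_1,\xi_2]=0$. Let $P$ be $S^{i_1}\times S^{i_2}$ with an open disc removed, and identify $\partial P$ with $\partial(D^{j+1}\times[0,1])$. As $P$ retracts to $S^{i_1}\vee S^{i_2}$, it carries a fibrewise Ricci positive $T$-bundle $E$ extending $E_1$ and $E_2$. Over $\partial P$ this represents the Whitehead product, and we make it constant near $D^{j+1}\times\{0,1\}$. The boundary of
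\[
(D^{j+1}\times C_1)\cup E\cup(D^{j+1}\times C_2)
\]
is the total space of $\Sigma[\xi_1,\xi_2]$. A null-homotopy fills this boundary with $D^{j+1}\times S^n$, extending the fibrewise metric and the framed section. Call the resulting closed $4(p+q)$-manifold $X$. The next two lemmas contradict the Lichnerowicz theorem.

\begin{lemma}
The manifold $X$ has a metric of positive scalar curvature.
\end{lemma}

\begin{proof}
Away from the cores of $C_1$ and $C_2$, each metric in our family over $S^j$ has the form $dr^2+h_r$, with $\scal(h_r)>0$. The mean curvature $H$ of the slices is positive near the first core and negative near the second. For a function $\lambda(r)\ge1$,
\[
\scal(\lambda^2dr^2+h_r)=(1-\lambda^{-2})\scal(h_r)+\lambda^{-2}\scal(dr^2+h_r)+2\lambda^{-3}\lambda'H .
\]
Let $\lambda$ rise from $1$ to a large constant $\ell$ near the first core, and fall back near the second. Stretching in this way deforms the family through positive scalar curvature, so the stretched family still extends over the filling.

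Count the region where $\lambda=\ell$ as part of $E$. Give $E$ a submersion metric whose fibre metrics have positive scalar curvature and extend the $h_r$, with the base $P$ scaled by $\ell$. Give $D^{j+1}\times C_i$ the product metric, with the disc scaled by $\ell$. For large $\ell$, these form a metric of positive scalar curvature, which we can take to be a product near the boundary.

The boundary metric keeps positive scalar curvature as its base $S^j$ is enlarged further. Once $S^j$ is large enough, it extends over the filling as a submersion metric of positive scalar curvature. Since isotopic metrics of positive scalar curvature are concordant, the two pieces can be joined.
\end{proof}

\begin{lemma}
The manifold $X$ is spin, and $\hat A(X)\ne0$.
\end{lemma}

\begin{proof}
The submanifolds $E_1,E_2\subset X$ have trivial normal bundles and meet transversally in $T$. Let $S\cong S^{j+1}$ be the union of the two discs traced out by the observer. The sphere $S$ and a fibre $S^n$ of the filling have trivial normal bundles and miss $E_1\cup E_2$.

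The rational Euler classes of our vector bundles vanish, so $H_*(T;\Q)$ injects into $H_*(E_i;\Q)$. By Mayer--Vietoris, the rational homology of $X$ below the top degree is spanned by that of $E_1$, $E_2$, $S^n$ and $S$. The same holds modulo $2$ in degrees at most two, as $T$ is simply connected. The classes $w_1$ and $w_2$ vanish on these submanifolds, so $X$ is spin.

The middle homology is the sum of two isotropic subspaces, one coming from $E_1$ and $S^n$, the other from $E_2$ and $S$. Hence $X$ has signature zero.

Extend the generator of $H^a(S^a;\Q)$ from $T$ over $E_2$, and push it forward to a class $\theta_1\in H^{4p}(X;\Q)$. Similarly, define $\theta_2\in H^{4q}(X;\Q)$ from $S^b$ and $E_1$. Then $\theta_1^2=\theta_2^2=0$ and $\theta_1\theta_2[X]=\pm1$. Up to sign, $\theta_1$ restricts on $E_1$ to the generator pulled back from $S^{4p}$. It restricts to zero on $E_2$, $S^n$ and $S$. The symmetric statements hold for $\theta_2$.

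Let $\sigma_i\in H^{4i}(X;\Q)$ be the power sums of the Pontryagin roots. On $E_1$ and $E_2$, the stable tangent bundle of $X$ is the pull-back of the chosen vector bundle. It follows that
\[
\sum_{0<i<p+q}\sigma_i=c_1\theta_1+c_2\theta_2,\qquad c_1c_2\ne0 .
\]
The $\hat A$-class and the $L$-class are $\exp(\sum\alpha_i\sigma_i)$ and $\exp(-\sum\mu_i\alpha_i\sigma_i)$, where
\[
\alpha_i=-\frac{B_{2i}}{2i\,(2i)!}\ne0,\qquad \mu_i=2^{2i+1}(2^{2i-1}-1)>0,
\]
and $B_{2i}$ are the Bernoulli numbers. Eliminating $\sigma_{p+q}$ gives
\[
\mu_{p+q}\hat A(X)+\operatorname{sign}(X)=\pm(\mu_{p+q}+\mu_p\mu_q)\,\alpha_p\alpha_q\,c_1c_2\ne0 . \qedhere
\]
\end{proof}

This completes the proof of the Main Theorem. \qed

\subsection{Proof of Corollary \ref{cor:space}}
We have $\M_{x_0}(S^n)\simeq B\Diff_\partial(D^n)$. For even $n\ge12$ and $j\le n-3$, its group $\pi_j$ is torsion by \cite[Theorem A]{KRW}. By \eqref{eq:fib}, a non-zero multiple of the element from (ii) lifts to $\pi_j\Riem^{\Ric>0}(S^n)$, and this lift has infinite order. \qed

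\end{document}
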